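\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}
\def\l{\lambda}\def\z{\zeta}\def\k{\kappa}\def\w{\omega}
\newcommand{\qed}{\hfill$\square$\medskip}
\title{The Clebsch System on a Curve of Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-zero area constant, the Clebsch system has so far been reduced to quadratures in two ways. K\"otter's reduction uses a curve of genus two, but needs the roots of a quartic and comes without conjugate momenta. The reduction of Magri and Skrypnyk is canonical, but uses two different curves of genus three and eight-valued coordinates. In this paper we construct a canonical separation of variables on one curve of genus two, valid for every value of the area constant. The coordinates are the roots of a quadratic equation whose coefficients are rational on the symplectic leaf. The equations of motion become the classical Jacobi inversion problem, and one Abelian integral gives a complete integral of the Hamilton--Jacobi equation. The separated variables determine a point of the invariant torus up to one sign, and we show that this ambiguity cannot be avoided. The same coordinates are in involution for the whole Poisson pencil of the system, and so they also separate the Schottky--Manakov top on $so(4)$.
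\end{abstract}

\section{Introduction}

The case of motion of a rigid body in a fluid found by Clebsch in 1871 \cite{Cl} is described by the linear combinations of two commuting vector fields $X$ and $Y$. Let $J=\mathrm{diag}(j_1,j_2,j_3)$, with distinct $j_\a$, and denote the derivatives along $X$ and $Y$ by a dot and a prime. The equations of motion are
\begin{equation}\label{XY}
\begin{aligned}
\dot S&=T\times JT, &\qquad \dot T&=S\times T,\\
S'&=J(T\times JT)+JS\times S, & T'&=JS\times T.
\end{aligned}
\end{equation}
Their integrals are the area integral $C_1=S\cdot T$ and the coefficients of
\[
q(w)=C_2w^2+Hw+K=\sum_{\a=1}^3\bigl[(w+j_\a)S_\a^2+(w+j_\b)(w+j_\g)T_\a^2\bigr],
\]
where $(\a,\b,\g)$ is a cyclic permutation of $(1,2,3)$. For the bracket of $e^*(3)$,
\[
\{S_\a,S_\b\}=\epsilon_{\a\b\g}S_\g,\qquad \{S_\a,T_\b\}=\epsilon_{\a\b\g}T_\g,\qquad \{T_\a,T_\b\}=0,
\]
the functions $C_1$, $C_2$ are Casimirs, and $\{\cdot,H\}=2X$, $\{\cdot,K\}=2Y$.

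K\"otter \cite{Ko} integrated these equations by means of a curve of genus two, after a change of variables involving the four roots of a quartic polynomial. Magri and Skrypnyk \cite{MS} found canonical separation variables, which lie on two different curves of genus three, and left open the discrepancy with K\"otter's genus. Fedorov, Magri and Skrypnyk \cite{FMS1,FMS2} then showed that each point of the phase space carries eight sets of these variables, and that their quadratures require a new kind of inversion problem. Our purpose is to obtain a separation which is at once canonical, single-valued and of genus two. Other related work is discussed in Sec.~5.

We work over $\mathbb C$. Subtracting $j_1$ from all the $j_\a$ replaces $Y$ by $Y-j_1X$ and $q(w)$ by $q(w-j_1)$. We may therefore assume that $j_1=0$. Choose square roots $\rho_2$, $\rho_3$ of $j_2$, $j_3$, and put
\[
\k=\rho_2\rho_3,\qquad A=\rho_2+\rho_3,\qquad B=\rho_2-\rho_3 .
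\]
The numbers $AB=j_2-j_3$ and $A^2-B^2=4\k$ are different from zero. By a \emph{leaf} we mean a level set of the Casimirs with $C_1$ arbitrary and $C_2=r^2\neq0$; the constant $r$ is fixed. On a leaf we define
\[
\z=\frac{T_2+iT_3}{r+T_1},\qquad Q=\rho_2S_2-i\rho_3S_3,\qquad k=K-\k^2C_2 .
\]
Our \emph{characteristic equation} is
\begin{equation}\label{char}
E\l^2+F\l+G=0,
\end{equation}
with the rational coefficients
\begin{align*}
E&=Ak,\qquad G=Bk\z^2,\\
F&=(A\z^2+B)Q^2+4\k\z S_1Q+\k^2\bigl[B\z^2(r+T_1)^2+A(r-T_1)^2\bigr].
\end{align*}
Let $\l_1$, $\l_2$ be its roots, and for $n=1,2$ put
\begin{equation}\label{yn}
y_n=\frac{\l_n}{\z}\bigl[(\l_n+1)\z'+\k(\l_n-1)\dot\z\bigr],\qquad x_n=\k\,\frac{\l_n-1}{\l_n+1}.
\end{equation}
We also need two functions of $\l$ and of the integrals:
\begin{equation}\label{xieta}
\xi(\l)=C_2+\frac{k(\l+1)^2}{4\k^2\l},\qquad
\eta(\l)=H-(j_2+j_3)\,\xi(\l)-\frac{k}{2\k}\Bigl(\l-\frac1\l\Bigr).
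\end{equation}

\begin{teo}\label{T1}
On every leaf the following claims hold.
\begin{enumerate}
\item The points $(\l_1,y_1)$ and $(\l_2,y_2)$ lie on the curve
\[
\Gamma:\qquad k\,y^2=4\k^4\l^3\bigl(C_1^2-\xi(\l)\eta(\l)\bigr).
\]
For generic $H$ and $K$ the right-hand side is a quintic with simple roots, and $\Gamma$ has genus two.
\item If $\tau_X$, $\tau_Y$ are the times of $X$, $Y$, then on the level surfaces of the integrals
\begin{equation}\label{Abel}
\sum_{n=1}^2\frac{\k(\l_n-1)\,d\l_n}{2y_n}=d\tau_X,\qquad
\sum_{n=1}^2\frac{(\l_n+1)\,d\l_n}{2y_n}=d\tau_Y .
\end{equation}
\item The generic level surface is birational to the unramified double cover of $\mathrm{Jac}\,\Gamma$ defined by $B\z^2=A\l_1\l_2$. The variables $S_\a$, $T_\a$ are given in terms of $\l_n$, $y_n$, $\z$ by the rational formulas {\rm(\ref{rec1})--(\ref{rec3})}.
\end{enumerate}
\end{teo}

The roots $\l_n$ are not in involution. A correction which depends on the integrals makes them so.

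\begin{teo}\label{T2}
On a dense open subset of every leaf, the functions
\[
\xi_n=\xi(\l_n),\qquad p_n=-\frac{y_n}{2\k\l_n(\l_n+1)\,\xi_n}
\]
are Darboux coordinates: $\{\xi_1,\xi_2\}=\{p_1,p_2\}=0$ and $\{\xi_m,p_n\}=\delta_{mn}$. Their symmetric rational functions are rational on the leaf. Both pairs $(\xi_n,p_n)$ satisfy the separation relation
\begin{equation}\label{sep}
\Bigl(H-(j_2+j_3)\xi-\frac{C_1^2}{\xi}-4\xi(C_2-\xi)p^2\Bigr)^2=4(C_2-\xi)(K-j_2j_3\,\xi).
\end{equation}
If $W_0=\int p\,d\xi$ is the corresponding Abelian integral on $\Gamma$, then $W_0(\xi_1)+W_0(\xi_2)$ is a complete integral of the Hamilton--Jacobi equation for every Hamiltonian of the Clebsch family.
\end{teo}

The Clebsch system is also Hamiltonian for each bracket of the pencil
\begin{equation}\label{pencil}
\begin{gathered}
\{S_\a,S_\b\}_z=\epsilon_{\a\b\g}(z+j_\g)S_\g,\qquad
\{S_\a,T_\b\}_z=\epsilon_{\a\b\g}(z+j_\b)T_\g,\\
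\{T_\a,T_\b\}_z=\epsilon_{\a\b\g}S_\g .
\end{gathered}
\end{equation}
For $z\neq-j_1,-j_2,-j_3$ this is the bracket of $so(4)$, and the system is then the Schottky--Manakov top \cite{Bo,Sk3}. In the next statement $r$ is a local branch of $\sqrt{C_2}$.

\begin{teo}\label{T3}
For every $z$ one has $\{\xi_1,\xi_2\}_z=0$. On the generic symplectic leaves of this bracket, momenta conjugate to $\xi_1$, $\xi_2$ are
\[
p_n^{z}=\frac{1}{2\sqrt{z\xi_n}}\,\arctan\frac{2\sqrt{z\xi_n}\;p_n}{z-x_n},
\]
with the limiting value $-p_n/x_n$ for $z=0$. Each $p_n^z$ depends only on $\xi_n$ and on the integrals. Hence $\xi_1$, $\xi_2$ are separation coordinates for the Schottky--Manakov top as well.
\end{teo}

The last theorem shows that neither the genus nor the degree of the cover in Theorem \ref{T1} can be lowered. ``Very general'' means outside a countable union of proper algebraic subsets.

\begin{teo}\label{T4}
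For very general values of the four integrals, the level surface contains no curve of geometric genus less than two. It is birational neither to a product of two curves nor to the symmetric square of a curve.
\end{teo}

In Sec.~2 we explain which part of the method of \cite{MS} has to be relaxed. In Sec.~3 we derive the identities satisfied by the characteristic equation, and say where it comes from. The four theorems are proved in Sec.~4. In Sec.~5 we compare them with earlier work and state their limits.

\section{Kowalewski's method without the third condition}

The method of \cite{MS} rests on three conditions on two functions $x_1$, $x_2$:
\begin{equation}\label{Kow}
x_1'+x_2\dot x_1=0,\qquad x_2'+x_1\dot x_2=0,\qquad \{x_1,x_2\}=0 .
\end{equation}
The first two give the Abel form of the equations of motion. The third one gives the momenta. It also forces $H$ and $K$ to enter the separation relations only through $xH+K$ \cite[Lemma 2.1]{MS}.

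We keep the first two conditions. In place of the third we ask only that $\xi_1$ and $\xi_2$ be in involution, where $\xi_n$ is some function of $x_n$ \emph{and of the integrals}. The momenta are then recognized by the following form of Liouville's classical argument.

\begin{lem}\label{Lmom}
Let $(\xi_1,\xi_2,I_1,I_2)$ and two Casimir functions be local coordinates on a Poisson manifold, and assume $\{\xi_1,\xi_2\}=\{I_1,I_2\}=0$. Let $p_n$ be a function of $\xi_n$, $I_1$, $I_2$ and of the Casimirs, such that
\begin{equation}\label{dual}
\sum_{n=1}^2\frac{\partial p_n}{\partial I_a}\,\{\xi_n,I_b\}=\delta_{ab}.
\end{equation}
Then $\{\xi_m,p_n\}=\delta_{mn}$ and $\{p_1,p_2\}=0$.
\end{lem}

\textit{Proof.} By (\ref{dual}) the matrices $\partial p_n/\partial I_a$ and $\{\xi_n,I_b\}$ are inverse to each other. Multiplying them in the opposite order gives
\[
\{\xi_m,p_n\}=\sum_a\{\xi_m,I_a\}\frac{\partial p_n}{\partial I_a}=\delta_{mn}.
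\]
Since the $I_a$ are in involution, it follows that
\[
\{p_1,p_2\}=\frac{\partial p_1}{\partial\xi_1}\{\xi_1,p_2\}
+\frac{\partial p_2}{\partial\xi_2}\sum_a\frac{\partial p_1}{\partial I_a}\{I_a,\xi_2\}
=-\frac{\partial p_2}{\partial\xi_2}\{\xi_2,p_1\}=0 .
\]
\qed

Thus two things must be proved: the Abel equations, which will give (\ref{dual}), and the vanishing of one Poisson bracket.

\section{The characteristic equation of the Clebsch system}

We begin by introducing intermediate variables,
\begin{gather*}
P=\rho_2S_2+i\rho_3S_3,\qquad Q=\rho_2S_2-i\rho_3S_3,\qquad s=2\k S_1,\\
t=\k T_1,\qquad t_\pm=\k(T_2\pm iT_3),\qquad R=\k r,
\end{gather*}
and the commuting vector fields
\[
D_\pm=2i\,(Y\pm\k X).
\]
Substitution in (\ref{XY}), with $j_1=0$, gives
\begin{equation}\label{table}
\begin{aligned}
D_+P&=sP-2Att_+, &\qquad D_-P&=sP+2Btt_-,\\
D_+Q&=-sQ+2Att_-, & D_-Q&=-sQ-2Btt_+,\\
D_+t&=A(Qt_+-Pt_-), & D_-t&=B(Pt_+-Qt_-),\\
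D_+t_+&=-st_++2APt, & D_-t_+&=st_++2BQt,\\
D_+t_-&=st_--2AQt, & D_-t_-&=-st_--2BPt,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{Ds}
D_\pm s=AB\bigl[P^2-Q^2\mp(t_+^2-t_-^2)\bigr].
\end{equation}
The integrals become $R^2=t^2+t_+t_-$, $k=PQ-t_+t_-$, and
\begin{align*}
h&:=4\k^2H-(A^2+B^2)(k+2R^2)=s^2-AB(P^2+Q^2+t_+^2+t_-^2),\\
c&:=4\k^2C_1=2st+A(Pt_-+Qt_+)-B(Pt_++Qt_-).
\end{align*}
Put $N=2k+4R^2$. The functions (\ref{xieta}) then read
\begin{equation}\label{ab}
a(\l):=4\k^2\xi=N+k\Bigl(\l+\frac1\l\Bigr),\qquad
b(\l):=4\k^2\eta=h-k\Bigl(A^2\l+\frac{B^2}{\l}\Bigr).
\end{equation}

The stereographic coordinate $\z$ satisfies
\begin{equation}\label{stereo}
t_+=\z(R+t),\qquad t_-=\frac{R-t}{\z},\qquad
d\z=\frac{dt_+-2\z\,dt-\z^2dt_-}{2R}.
\end{equation}
The last formula holds also when $R$ varies. Hence the logarithmic derivatives of $\z$ are
\begin{equation}\label{uv}
u:=\frac{D_+\z}{\z}=A\Bigl(\frac P\z-\z Q\Bigr)-s,\qquad
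v:=\frac{D_-\z}{\z}=B\Bigl(\frac Q\z-\z P\Bigr)+s .
\end{equation}
We use the abbreviations
\[
g=\frac A\z+B\z,\quad f=\frac A\z-B\z,\quad
\tilde g=A\z+\frac B\z,\quad \tilde f=A\z-\frac B\z,\quad \w_\pm=u\pm v,
\]
so that
\begin{equation}\label{lin}
\w_+=fP-\tilde fQ,\qquad \w_-=gP-\tilde gQ-2s,\qquad c=R(fP+\tilde fQ)-t\w_- .
\end{equation}
Finally we set
\begin{align*}
Z&=\tilde gQ^2+2sQ+g(R^2+t^2)-2fRt,\\
\tilde Z&=gP^2-2sP+\tilde g(R^2+t^2)+2\tilde fRt .
\end{align*}
Note that $\z Z$ is the coefficient $F$ of (\ref{char}).

\begin{lem}\label{Lsg}
The function $\log\z$ obeys the sinh-Gordon equation
\begin{equation}\label{sg}
D_-u=D_+v=ABk\,(\z^2-\z^{-2}).
\end{equation}
Moreover
\begin{equation}\label{ricc}
\begin{aligned}
u^2+D_+u&=h-A^2N+2A\z Z, &\quad u^2-D_+u&=h-A^2N+2A\tilde Z/\z,\\
v^2+D_-v&=h-B^2N+2B\z\tilde Z, & v^2-D_-v&=h-B^2N+2BZ/\z,
\end{aligned}
\end{equation}
and
\begin{equation}\label{DZ}
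D_-(\z Z)=2Bk\z^2u,\qquad D_+(Z/\z)=-2Ak\,v/\z^2 .
\end{equation}
\end{lem}

\textit{Proof.} We proceed in three steps. First, (\ref{table}) and (\ref{uv}) give
\[
D_-u=A(s-v)\Bigl(\frac P\z+\z Q\Bigr)+2ABt\Bigl(\frac{t_-}{\z}+\z t_+\Bigr)-D_-s .
\]
Insert $s-v=B(\z P-Q/\z)$ and (\ref{Ds}). The terms in $P^2-Q^2$ cancel, leaving
\[
D_-u=AB\Bigl[PQ(\z^2-\z^{-2})-(t_+^2-2\z tt_+)+\Bigl(t_-^2+\frac{2tt_-}{\z}\Bigr)\Bigr].
\]
By (\ref{stereo}) the last two parentheses equal $\z^2t_+t_-$ and $\z^{-2}t_+t_-$. Since $D_+$ and $D_-$ commute, this proves (\ref{sg}).

Second, in the same way
\[
D_+u=A(s-u)\Bigl(\frac P\z+\z Q\Bigr)-4A^2Rt-D_+s,
\]
and therefore
\[
u^2+D_+u=(s^2-D_+s)+4A\z sQ+2A^2\z^2Q^2-2A^2(PQ+2Rt).
\]
Here $s^2-D_+s=h+2AB(Q^2+t_+^2)$ and $PQ+2Rt=\frac12N-(R-t)^2$. This gives the first equation of (\ref{ricc}). The other three follow from two formal symmetries of (\ref{table}) and (\ref{Ds}), which fix $R$, $k$, $h$ and exchange $Z$ with $\tilde Z$:
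\begin{itemize}
\item $P\leftrightarrow Q$, $t_+\leftrightarrow t_-$, $s\to-s$, $t\to-t$, under which $\z\to1/\z$, $u\to-u$, $v\to-v$;
\item $A\leftrightarrow B$, $D_+\leftrightarrow D_-$, $P\leftrightarrow Q$, $s\to-s$, under which $\z$ is fixed and $u\leftrightarrow v$.
\end{itemize}

Third, (\ref{sg}) implies
\[
D_-(u^2+D_+u)=4ABk\z^2u,\qquad D_+(v^2-D_-v)=-4ABk\z^{-2}v .
\]
Comparison with the first and the last equation of (\ref{ricc}) gives (\ref{DZ}). \qed

We now collect these quantities into three polynomials:
\[
U(\l)=\frac{Ak}{\z}\l^2+Z\l+Bk\z,\qquad
\tilde U(\l)=Ak\z\l^2+\tilde Z\l+\frac{Bk}{\z},\qquad V(\l)=u\l+v .
\]
The characteristic equation is $\z U(\l)=0$, and (\ref{yn}) means that
\begin{equation}\label{viete}
V(\l_n)=\frac{2iy_n}{\l_n}.\qquad\text{Also}\qquad \l_1\l_2=\frac{B\z^2}{A},\qquad \l_1+\l_2=-\frac{\z Z}{Ak}.
\end{equation}
Using $k=PQ+t^2-R^2$ and (\ref{lin}), one finds
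\begin{equation}\label{Um1}
\begin{aligned}
U(-1)&=kg-Z=Q\w_--2R(gR-ft),\\
\tilde U(-1)&=k\tilde g-\tilde Z=-P\w_--2R(\tilde gR+\tilde ft).
\end{aligned}
\end{equation}

\begin{lem}\label{Lspec}
Identically in $\l$,
\begin{equation}\label{spec}
U(\l)\tilde U(\l)-k\l V(\l)^2=\l^2\bigl(c^2-a(\l)b(\l)\bigr).
\end{equation}
\end{lem}

\textit{Proof.} By (\ref{ab}) the right-hand side is
\begin{multline}\label{quartic}
A^2k^2\l^4-k(h-A^2N)\l^3+\bigl[c^2-Nh+(A^2+B^2)k^2\bigr]\l^2\\
-k(h-B^2N)\l+B^2k^2 .
\end{multline}
The coefficients of $\l^4$ and $\l^0$ clearly agree with those on the left. Adding the two equations in each line of (\ref{ricc}) gives
\[
A(\z Z+\tilde Z/\z)=u^2-(h-A^2N),\qquad B(Z/\z+\z\tilde Z)=v^2-(h-B^2N),
\]
so the coefficients of $\l^3$ and $\l$ agree too. It is now enough to compare the values at $\l=-1$.

Put $m=fP+\tilde fQ$, so that $c=Rm-t\w_-$. Since $gR-ft=At_-+Bt_+$ and $\tilde gR+\tilde ft=At_++Bt_-$, the product of these two quantities is
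\[
\Lambda=(A^2+B^2)t_+t_-+AB(t_+^2+t_-^2).
\]
By (\ref{Um1}) and (\ref{lin}), the left-hand side of (\ref{spec}) at $\l=-1$ equals
\begin{multline*}
(t^2-R^2)\w_-^2+2R\w_-\bigl[R(\w_-+2s)-tm\bigr]+4R^2\Lambda\\
=c^2+R^2\bigl[(\w_-+2s)^2-m^2-4s^2+4\Lambda\bigr].
\end{multline*}
Now $g^2-f^2=\tilde g^2-\tilde f^2=4AB$ and $g\tilde g+f\tilde f=2(A^2+B^2)$. Hence
\[
(\w_-+2s)^2-m^2=4AB(P^2+Q^2)-4(A^2+B^2)PQ .
\]
The value is therefore $c^2-4R^2[h+(A^2+B^2)k]$, which is $c^2-a(-1)b(-1)$. \qed

The next lemma allows us to divide, on every leaf, by the quantities which appear later as denominators. Put $\Delta=\w_-^2+4R^2f\tilde f$.

\begin{lem}\label{Lopen}
Each leaf has a dense Zariski open subset $\mathcal U$ on which
\[
\z,\quad k,\quad f,\quad \Delta,\quad \l_1-\l_2,\quad \l_n^2-1,\quad y_n,\quad \xi_n,\quad \xi_1-\xi_2
\]
are finite and different from zero.
\end{lem}

\textit{Proof.} A leaf is a bundle of affine planes over a smooth quadric, so it is irreducible, and one point with these properties is enough. Take $T=(0,r,0)$. Then $\z=1$, $f=A-B\neq0$ and $c=R(A-B)(P+Q)$. Thus $Q$ and $s$ are free, while $P$ is determined by $Q$. Fix $Q\neq0$ with $k=PQ-R^2\ne0$, and let $s\to\infty$. Then $Z\sim2sQ$, $u\sim-s$, $v\sim s$, $\Delta\sim4s^2$, and
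\begin{gather*}
\l_1\sim-\frac{2sQ}{Ak},\qquad \l_2\sim-\frac{Bk}{2sQ},\qquad V(\l_1)\sim-s\l_1,\qquad V(\l_2)\sim s,\\
a(\l_1)\sim-\frac{2sQ}{A},\qquad a(\l_2)\sim-\frac{2sQ}{B}.
\end{gather*}
All the conditions hold for large $s$. \qed

\begin{lem}\label{Lflow}
On $\mathcal U$ one has
\begin{equation}\label{flow}
\dot\l_1=\frac{(1+\l_2)\,y_1}{\k(\l_1-\l_2)},\qquad \l_1'=\frac{(1-\l_2)\,y_1}{\l_1-\l_2},
\end{equation}
and the same equations with the indices exchanged. The functions $x_1$, $x_2$ satisfy the first two conditions {\rm(\ref{Kow})}, and $(\l_1,\l_2,H,K)$ are local coordinates on the leaf.
\end{lem}

\textit{Proof.} Equations (\ref{uv}) and (\ref{DZ}) say that, at fixed $\l$,
\[
D_+(U/\z)=-2Ak\z^{-2}\l V(\l),\qquad D_-(\z U)=2Bk\z^2V(\l).
\]
Set $\l=\l_1$, and use $\z U=Ak(\l-\l_1)(\l-\l_2)$ and (\ref{viete}). We obtain
\[
D_+\l_1=\frac{4iy_1}{\l_1-\l_2},\qquad D_-\l_1=-\l_2D_+\l_1 .
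\]
This is (\ref{flow}), because $4i\k X=D_+-D_-$ and $4iY=D_++D_-$. It follows that $\l_1'+x_2\dot\l_1=0$, and likewise for $\l_2$. Finally
\[
\dot\l_1\l_2'-\dot\l_2\l_1'=\frac{2y_1y_2}{\k(\l_1-\l_2)}\neq0 .
\]
So $X$ and $Y$ are independent, hence so are $dH$ and $dK$, and $\l_1$, $\l_2$ are coordinates on the level surfaces. \qed

We close the section with two remarks on the origin of these formulas. They are not used in the proofs.

\medskip\noindent\textbf{Remark 1.} The curve $\Gamma$ was suggested by the formula of Ritzenthaler and Romagny \cite{RR} for a genus two curve attached to a bielliptic plane quartic, applied to the second curve of \cite{MS}. The choice of $\xi$ and $\eta$ came from identity (\ref{square}) below.

\medskip\noindent\textbf{Remark 2.} The polynomials $U$, $V$, $\tilde U$ have the form which is standard in the theory of two-phase solutions of the sine-Gordon equation \cite{FM}, a variant of the Jacobi--Mumford description of a hyperelliptic Jacobian \cite{Mu}. Links between the Clebsch system and integrable field equations are also known; see \cite{Ve} and the references in \cite{Ts}. The point here is that $\z$, $D_+$ and $D_-$ realize this structure by rational functions of $S$ and $T$.

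\section{The Abel and the Jacobi forms on the curve $\Gamma$}

\textit{Proof of Theorem \ref{T1}.} Put $\l=\l_n$ in (\ref{spec}) and use (\ref{viete}). The result is the equation of $\Gamma$.

For $k\neq0$ the polynomial (\ref{quartic}) has degree four and does not vanish at $\l=0$. If $c\ne0$, its roots are the solutions of
\[
h=k(A^2\l+B^2/\l)+c^2/a(\l),
\]
and they are simple unless $h$ is a critical value of the right-hand side. If $c=0$, they are the zeros of $a$ and of $b$. The zeros of $a$ are simple when $R^2(k+R^2)\neq0$. For generic $h$, those of $b$ are simple and distinct from those of $a$. This proves the first claim. The second follows by inserting (\ref{flow}) into the left-hand sides of (\ref{Abel}).

For the third claim, suppose that the integrals, the points $(\l_n,y_n)$ and $\z$ are given. By (\ref{viete}) we know
\begin{equation}\label{rec1}
Z=-\frac{Ak(\l_1+\l_2)}{\z},\qquad
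u=\frac{2i}{\l_1-\l_2}\Bigl(\frac{y_1}{\l_1}-\frac{y_2}{\l_2}\Bigr),\qquad
v=\frac{2iy_1}{\l_1}-u\l_1 .
\end{equation}
Equations (\ref{Um1}) and (\ref{lin}) form a linear system for $Q$ and $t$:
\[
\w_-Q+2Rf\,t=e_1:=(k+2R^2)g-Z,\qquad 2R\tilde fQ-\w_-t=e_2:=c-R\w_+ .
\]
Its solution is
\begin{equation}\label{rec2}
Q=\frac{\w_-e_1+2Rfe_2}{\Delta},\qquad t=\frac{2R\tilde fe_1-\w_-e_2}{\Delta}.
\end{equation}
The remaining variables are
\begin{equation}\label{rec3}
P=\frac{\w_++\tilde fQ}{f},\qquad s=A\Bigl(\frac P\z-\z Q\Bigr)-u,\qquad
t_+=\z(R+t),\qquad t_-=\frac{R-t}{\z}.
\end{equation}
The $S_\a$ and $T_\a$ are linear combinations of these six functions.

The symmetric square of $\Gamma$ is birational to $\mathrm{Jac}\,\Gamma$. On $\Gamma$ the function $\l$ has one double zero and one double pole. Hence the divisor of $\l_1\l_2$ on $\mathrm{Jac}\,\Gamma$ is even, and $B\z^2=A\l_1\l_2$ defines an unramified double cover $\mathcal A$. This cover is connected. Otherwise $\l$ would be the square of a function of degree one on $\Gamma$, which is impossible in genus two. So $\mathcal A$ is an Abelian surface.

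For generic $H$, $K$, every component of the level surface has dimension two and meets $\mathcal U$. On $\mathcal U$ the map from the level surface to $\mathcal A$ is injective, by (\ref{rec1})--(\ref{rec3}). Each component then has a dense image. So there is only one component, and the map is birational. \qed

Changing the sign of $\z$ in these formulas changes the signs of $S_2,S_3,T_2,T_3$. This half-turn about the first axis is the only information lost by the pair of points on $\Gamma$.

\medskip
\textit{Proof of Theorem \ref{T4}.} Divide (\ref{quartic}) by $k^2$. The extreme coefficients become $A^2$ and $B^2$. Since $A^2\neq B^2$, the three middle ones take arbitrary values as $h/k$, $N/k$, $c/k$ vary. Every curve of genus two can be brought to this form, by sending two branch points to $0$ and $\infty$ and rescaling $\l$. Thus, for very general integrals, $\Gamma$ is a very general curve of genus two. It is classical that its Jacobian then has N\'eron--Severi group of rank one \cite{BL}. The same holds for the isogenous surface $\mathcal A$.

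In particular $\mathcal A$ contains no curve of genus one, and as an Abelian surface it contains no rational curve. If $\mathcal A$ were birational to a product of two curves, both would have genus at least two, and $\mathcal A$ would carry at least four independent holomorphic one-forms. It has only two.

If $\mathcal A$ were birational to the symmetric square of a curve, the count of one-forms would show that the curve has genus two. Then $\mathcal A$ would be its Jacobian, and would carry a divisor of self-intersection $2$. But the pull-back to $\mathcal A$ of the theta divisor of $\Gamma$ has self-intersection $4$. Every divisor class is a rational multiple of this one, and $2/4$ is not the square of a rational number. \qed

We turn to the Poisson brackets. Write (\ref{pencil}) as $\{\,,\}_z=\{\,,\}_*+z\{\,,\}$. When $\nu_\a^2=z+j_\a\neq0$, the variables $M_\a=S_\a/(\nu_\b\nu_\g)$ and $L_\a=T_\a/\nu_\a$ satisfy the standard relations of $so(4)$. The Casimirs $M\cdot L$ and $M\cdot M+L\cdot L$ are proportional to $C_1$ and $q(z)$. So $C_1$ and $q(z)$ are Casimirs of $\{\,,\}_z$ for all $z$. Expanding in $z$, we get
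\begin{equation}\label{lenard}
\{\cdot,K\}_*=0,\qquad \{\cdot,H\}_*=-2Y,\qquad \{\cdot,C_2\}_*=-2X .
\end{equation}
To remove factors of $i$ we put $\langle\,,\rangle=2i\{\,,\}$ and $\langle\,,\rangle_*=2i\{\,,\}_*$. Then
\begin{equation}\label{kflow}
\langle\cdot,k\rangle=D_++D_-,\qquad \langle\cdot,k\rangle_*=-\langle\cdot,R^2\rangle_*=\k(D_+-D_-).
\end{equation}

\begin{lem}\label{Lbr}
One has
\[
\langle\z,Z\rangle=\z\,(g\w_+-f\w_-),\qquad \langle\z,Z\rangle_*=\k\z\,(f\w_+-g\w_-).
\]
\end{lem}

\textit{Proof.} Regard $Z$ as a function of $\z,Q,s,t,R$. Its partial derivatives are
\[
Z_Q=2(\tilde gQ+s),\qquad Z_s=2Q,\qquad Z_t=2(gt-fR),\qquad Z_R=2(gR-ft).
\]
For the first bracket, $\z$ commutes with $t$ and $R$, while (\ref{stereo}) gives $\langle\z,Q\rangle=\z f$ and $\langle\z,s\rangle=-4\k\z$. Since $f\tilde g+g\tilde f=8\k$, we find
\[
\langle\z,Z\rangle=\z\bigl[(f\tilde g-g\tilde f)Q+2sf\bigr].
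\]
By (\ref{lin}) this is the first formula.

For the second bracket, (\ref{pencil}) with $z=j_1=0$ gives $\langle t,Q\rangle_*=\langle t,s\rangle_*=0$ and
\begin{gather*}
\langle t_+,t\rangle_*=-\k(AP-BQ),\qquad \langle t_-,t\rangle_*=\k(AQ-BP),\\
\langle t_+,Q\rangle_*=2\k At,\qquad \langle t_-,Q\rangle_*=2\k Bt,\\
\langle t_\pm,s\rangle_*=\mp\k\bigl[(A^2+B^2)t_\pm-2ABt_\mp\bigr].
\end{gather*}
Put $\chi=\k\z/(2R)$. From (\ref{stereo}) and (\ref{kflow}) we obtain
\begin{align*}
\langle\z,Q\rangle_*&=2\chi ft, & \langle\z,s\rangle_*&=\chi\bigl[(g\tilde f-f\tilde g)t-2Rf\tilde f\bigr],\\
\langle\z,t\rangle_*&=-\chi(fP+\tilde fQ), & \langle\z,R\rangle_*&=-\chi\w_- .
\end{align*}
The chain rule now gives
\[
\frac{\langle\z,Z\rangle_*}{2\chi}=tf\,(\tilde gQ+2s-gP+\w_-)+R\bigl[f(fP-\tilde fQ)-g\w_-\bigr].
\]
By (\ref{lin}) the coefficient of $t$ vanishes, and that of $R$ is $f\w_+-g\w_-$. \qed

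\begin{lem}\label{Linv}
The functions $\xi_1$ and $\xi_2$ are in involution for both $\{\,,\}$ and $\{\,,\}_*$.
\end{lem}

\textit{Proof.} For $\varepsilon=\pm1$ put $\phi_n=k(\l_n-\varepsilon)^2/\l_n$ and $\Pi=U(\varepsilon)=kg+\varepsilon Z$. By (\ref{xieta}),
\[
\phi_n=4\k^2(\xi_n-C_2)\quad\text{if }\varepsilon=-1,\qquad
\phi_n=4(\k^2\xi_n-K)\quad\text{if }\varepsilon=1 .
\]
Now $C_2$ is a Casimir of the first bracket and $K$ is a Casimir of the second. It is therefore enough to show that $\phi_1$ and $\phi_2$ commute, taking $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second. From (\ref{viete}) and $g^2-f^2=4AB$,
\[
AB\,\phi_1\phi_2=\Pi^2,\qquad AB\,(\phi_1+\phi_2)=-\varepsilon\,(g\Pi-kf^2).
\]
As $\phi_1\ne\phi_2$ on $\mathcal U$, we only need $\Pi$ to commute with $g\Pi-kf^2$. Since $dg=-f\,d\log\z$ and $df=-g\,d\log\z$, for either bracket
\begin{equation}\label{crit}
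\langle\Pi,g\Pi-kf^2\rangle=f\bigl[(\Pi-2kg)\langle\log\z,\Pi\rangle-f\langle\Pi,k\rangle\bigr].
\end{equation}
We also rewrite (\ref{DZ}) as
\[
(D_++D_-)Z=(Z+kg)\w_--kf\w_+,\qquad (D_+-D_-)Z=(Z-kg)\w_++kf\w_- .
\]
For the first bracket $\Pi=kg-Z$. These formulas, (\ref{kflow}) and Lemma \ref{Lbr} give
\[
\langle\log\z,\Pi\rangle=f\w_-,\qquad \langle\Pi,k\rangle=-(Z+kg)\w_-=(\Pi-2kg)\w_- .
\]
For the second bracket $\Pi=kg+Z$, and they give
\[
\langle\log\z,\Pi\rangle_*=\k f\w_+,\qquad \langle\Pi,k\rangle_*=\k(Z-kg)\w_+=\k(\Pi-2kg)\w_+ .
\]
In both cases (\ref{crit}) vanishes. \qed

The passage from $\l_n$ to $\xi_n$ is really needed. The bracket of $\l_1\l_2$ with $\l_1+\l_2$ is a non-zero multiple of $k(g\w_+-f\w_-)-Z\w_+$. At the points used in Lemma \ref{Lopen} this grows like $2s(A-B)(Q^2-R^2)$. So the third condition (\ref{Kow}) fails for $x_1$, $x_2$.

\medskip
\textit{Proof of Theorem \ref{T2}.} We omit the index $n$ when a formula holds for both points. With $x=\k(\l-1)/(\l+1)$, the definitions (\ref{xieta}) give
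\[
C_2-\xi=-\frac{k(\l+1)^2}{4\k^2\l},\quad
H-(j_2+j_3)\xi-\eta=-2(C_2-\xi)x,\quad K-\k^2\xi=(C_2-\xi)x^2 .
\]
In other words, identically in $w$,
\begin{equation}\label{square}
q(w)-\xi\,(w+j_2)(w+j_3)-\eta\,w=(C_2-\xi)(w-x)^2 .
\end{equation}
In terms of $p$, the equation of $\Gamma$ is
\begin{equation}\label{etap}
\eta=\frac{C_1^2}{\xi}+4\xi(C_2-\xi)p^2 .
\end{equation}
The left-hand side of (\ref{square}) has zero discriminant. Together with (\ref{etap}), this is the relation (\ref{sep}).

On $\mathcal U$ we have $d\xi/d\l=k(\l^2-1)/(4\k^2\l^2)\neq0$. So $(\xi_1,\xi_2,H,K)$ are local coordinates on the leaf, and $\l$, $x$, $\eta$, $p$ are locally functions of $\xi$ and of the integrals. Let $\delta$ denote a variation of the integrals at fixed $\xi$. Varying (\ref{square}) and then setting $w=x$, we find
\begin{equation}\label{var}
x\,\delta\eta=x^2\delta C_2+x\,\delta H+\delta K .
\end{equation}
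Denote the two differentials in (\ref{Abel}) by
\[
\Omega_X=\frac{\k(\l-1)\,d\l}{2y},\qquad \Omega_Y=\frac{(\l+1)\,d\l}{2y}=\frac{\Omega_X}{x}.
\]
Since $8\xi(C_2-\xi)p=k(\l+1)y/(\k^3\l^2)$, on $\Gamma$ we have
\begin{equation}\label{dxi}
\frac{d\xi}{8\xi(C_2-\xi)p}=\frac12\,\Omega_X .
\end{equation}
On a leaf, (\ref{etap}) and (\ref{var}) give $8\xi(C_2-\xi)p\,\delta p=\delta H+\delta K/x$. Therefore
\[
\frac{\partial p}{\partial H}\,d\xi=\frac12\,\Omega_X,\qquad \frac{\partial p}{\partial K}\,d\xi=\frac12\,\Omega_Y .
\]
Sum over the two points and evaluate on $\{\cdot,H\}=2X$ and $\{\cdot,K\}=2Y$. By (\ref{Abel}) the result is condition (\ref{dual}) for $(I_1,I_2)=(H,K)$. Lemmas \ref{Lmom} and \ref{Linv} then show that $(\xi_n,p_n)$ are Darboux coordinates.

Both $\xi_n$ and $p_n$ are rational in $\l_n$, with coefficients rational on the leaf. So their symmetric rational functions are rational on the leaf. Finally, $W=W_0(\xi_1)+W_0(\xi_2)$ satisfies $\partial W/\partial\xi_n=p_n$ on the level surface $(H,K)$, and the matrix $\partial p_n/\partial I_a$ is invertible by (\ref{dual}). Thus $W$ is a complete integral for every linear combination of $H$ and $K$. \qed

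\textit{Proof of Theorem \ref{T3}.} The involution follows from Lemma \ref{Linv}. Fix $z$ and the Casimirs $C_1$, $q(z)$. As Hamiltonians we use $C_2$ and $H$. They are in involution, and by (\ref{lenard})
\begin{equation}\label{hamz}
\{\cdot,C_2\}_z=-2X,\qquad \{\cdot,H\}_z=2zX-2Y .
\end{equation}
Put $\sigma=2\xi p/(z-x)$ and $\mu=q(z)-\xi(z+j_2)(z+j_3)$. Then
\[
p^z=\int_0^\sigma\frac{d\sigma}{2(\xi+z\sigma^2)},
\]
which is a function of $\xi$ and of the integrals. By (\ref{square}) at $w=z$ and by (\ref{etap}),
\[
\mu-z\eta=(C_2-\xi)(z-x)^2,\qquad
\sigma^2=\frac{\xi\eta-C_1^2}{\mu-z\eta},\qquad
\xi+z\sigma^2=\frac{\xi\mu-zC_1^2}{\mu-z\eta}.
\]
At fixed $\xi$ and fixed Casimirs, $\mu$ is constant. Hence $2\sigma\,\delta\sigma=(\xi\mu-zC_1^2)\,\delta\eta/(\mu-z\eta)^2$, and
\[
\delta p^z=\frac{\delta\eta}{4\sigma(\mu-z\eta)}=\frac{\delta\eta}{8\xi(C_2-\xi)p\,(z-x)}.
\]
Since $\delta K=-z^2\delta C_2-z\,\delta H$, equation (\ref{var}) becomes
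\[
x\,\delta\eta=(x-z)\bigl[(x+z)\,\delta C_2+\delta H\bigr].
\]
With (\ref{dxi}) this gives
\[
\frac{\partial p^z}{\partial C_2}\,d\xi=-\frac12(\Omega_X+z\,\Omega_Y),\qquad
\frac{\partial p^z}{\partial H}\,d\xi=-\frac12\,\Omega_Y .
\]
Summing over the two points and evaluating on the fields (\ref{hamz}), we obtain (\ref{dual}) for $(I_1,I_2)=(C_2,H)$. Lemma \ref{Lmom} completes the proof. \qed

For $z\ne0$ the separation relation can be read off from the proof. It is
\[
\bigl(H-(j_2+j_3)\xi-\eta\bigr)^2=4(C_2-\xi)(K-j_2j_3\,\xi),
\]
where now $K=q(z)-zH-z^2C_2$ and
\[
\eta=\frac{C_1^2}{\xi}\cos^2\bigl(2\sqrt{z\xi}\,p^z\bigr)+\frac{\mu}{z}\sin^2\bigl(2\sqrt{z\xi}\,p^z\bigr).
\]

\section{Concluding Remarks}

The appearance of genus two on an individual torus is well understood. Haine \cite{Ha} showed that the complex tori are Prym varieties with a polarization of type $(1,2)$, and Theorem \ref{T4} is essentially a consequence of this fact. Such a surface is a double cover of three Jacobians of genus two \cite{HvM,EF}, and equations for the curves were given by Enolski and Fedorov \cite{EF} and by Ritzenthaler and Romagny \cite{RR}. We claim no novelty for the existence of these isogenies. K\"otter's integration uses a Jacobian of which the torus is an eightfold cover \cite{EF}. Komarov and Tsiganov \cite{KT} regarded his variables as candidates for separation variables, but we know of no conjugate momenta for them. What the present paper adds is a set of points on the curve which depends rationally on the phase space, and the proof that they give canonical coordinates.

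The canonical separations known to us for $C_1\neq0$ use spectral curves of Lax matrices. This is the case for \cite{MS,FMS1,FMS2}, for the separations of Skrypnyk \cite{Sk1,Sk2}, and for the treatment of the elliptic Gaudin model by Sklyanin and Takebe \cite{ST}. The recent paper \cite{Sk3} gives a non-St\"ackel separation for an extension of the Clebsch system. Its curve has genus five, and its coordinates depend on the solution of an auxiliary algebraic system. The partial separation of Marikhin and Sokolov \cite{MaSo} uses a non-hyperelliptic curve. In the present scheme only a quadratic equation has to be solved, and (\ref{Abel}) is inverted by the theta functions of $\Gamma$.

Our results also answer the question on the genus raised at the end of \cite{MS}. Genus three is not a price of canonicity: genus two is reached by giving up the third condition (\ref{Kow}). Identity (\ref{square}) displays the link between the curves. With $\Phi=w(w+j_2)(w+j_3)$, the first curve of \cite{MS} is obtained by extracting the square root of
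\[
q(w)+2C_1\sqrt\Phi=(C_2-\xi)(w-x)^2+\bigl[\xi(w+j_2)(w+j_3)+2C_1\sqrt\Phi+\eta w\bigr].
\]
The square bracket is a quadratic form in $\sqrt w$ and $\sqrt{(w+j_2)(w+j_3)}$. It degenerates exactly when $\xi\eta=C_1^2$, that is, at the four branch points of $\Gamma$ other than $0$ and $\infty$.

Three limits of the construction should be stated. First, relation (\ref{sep}) is a separation relation in the general sense of Sklyanin \cite{Skl}, but it is not linear in $H$. Recovering $H$ and $K$ from the $(\xi_n,p_n)$ alone requires a square root. Second, on $so(4)$ the function $C_2$ is an integral and not a Casimir. There the characteristic equation is rational on each torus, but it involves $\sqrt{C_2}$. Third, our variables are in general complex on real motions. Tsiganov \cite{Ts} asked for separation variables of the Clebsch system which are both unambiguous and real. Those constructed here meet the first requirement, and the second remains open.

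\begin{thebibliography}{99}
\bibitem{BL} C. Birkenhake, H. Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004.
\bibitem{Bo} A. I. Bobenko, Euler equations in the algebras $e(3)$ and $so(4)$. Isomorphisms of integrable cases, Funct. Anal. Appl. 20 (1986), 53--56.
\bibitem{Cl} A. Clebsch, \"Uber die Bewegung eines K\"orpers in einer Fl\"ussigkeit, Math. Ann. 3 (1871), 238--262.
\bibitem{EF} V. Z. Enolski, Yu. N. Fedorov, Algebraic description of Jacobians isogeneous to certain Prym varieties with polarization (1,2), arXiv:1411.6143.
\bibitem{FMS1} Yu. Fedorov, F. Magri, T. Skrypnyk, A new approach to separation of variables for the Clebsch integrable system. Part I: Reduction to quadratures, arXiv:2102.03445.
\bibitem{FMS2} Yu. Fedorov, F. Magri, T. Skrypnyk, A new approach to separation of variables for the Clebsch integrable system. Part II: Inversion of the Abel--Prym map, arXiv:2102.03599.
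\bibitem{FM} M. G. Forest, D. W. McLaughlin, Spectral theory for the periodic sine-Gordon equation: a concrete viewpoint, J. Math. Phys. 23 (1982), 1248--1277.
\bibitem{Ha} L. Haine, Geodesic flow on $SO(4)$ and Abelian surfaces, Math. Ann. 263 (1983), 435--472.
\bibitem{HvM} E. Horozov, P. van Moerbeke, The full geometry of Kowalewski's top and (1,2)-Abelian surfaces, Comm. Pure Appl. Math. 42 (1989), 357--407.
\bibitem{KT} I. V. Komarov, A. V. Tsiganov, On integration of the Kowalevski gyrostat and the Clebsch problems, arXiv:nlin/0412041.
\bibitem{Ko} F. K\"otter, \"Uber die Bewegung eines festen K\"orpers in einer Fl\"ussigkeit, J. Reine Angew. Math. 109 (1892), 51--81, 89--111.
\bibitem{MS} F. Magri, T. Skrypnyk, The Clebsch system, arXiv:1512.04872.
\bibitem{MaSo} V. G. Marikhin, V. V. Sokolov, Separation of variables on a non-hyperelliptic curve, Regul. Chaotic Dyn. 10 (2005), 59--70.
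\bibitem{Mu} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.
\bibitem{RR} C. Ritzenthaler, M. Romagny, On the Prym variety of genus 3 covers of genus 1 curves, \'Epijournal G\'eom. Alg\'ebrique 2 (2018), Art. 2.
\bibitem{Skl} E. K. Sklyanin, Separation of variables: new trends, Progr. Theoret. Phys. Suppl. 118 (1995), 35--60.
\bibitem{ST} E. K. Sklyanin, T. Takebe, Separation of variables in the elliptic Gaudin model, Comm. Math. Phys. 204 (1999), 17--38.
\bibitem{Sk1} T. Skrypnyk, ``Symmetric'' separation of variables for the Clebsch system, J. Geom. Phys. 135 (2019).
\bibitem{Sk2} T. Skrypnyk, Separation of variables for the Clebsch model: $so(4)$ spectral/separation curves, J. Geom. Phys.
\bibitem{Sk3} T. Skrypnyk, Symmetric separation of variables for the extended Clebsch and Manakov models, SIGMA 21 (2025), 066.
\bibitem{Ts} A. V. Tsiganov, Reduction of divisors and Clebsch system, arXiv:2101.09993.
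\bibitem{Ve} A. P. Veselov, The Landau--Lifshitz equation and integrable systems of classical mechanics, Dokl. Akad. Nauk SSSR 270 (1983), 1094--1097.
\end{thebibliography}

\end{document}
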